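\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\con}{/\!\!/}
\DeclareMathOperator{\Exc}{Ex.C}
\DeclareMathOperator{\tr}{tr}

\declaretheorem[name=Theorem,parent=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{prop}
\declaretheorem[name=Corollary,sibling=theorem]{cor}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{defn}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees of Unexpected Hypersurfaces]{Sharp Bounds on the Degrees of Unexpected Hypersurfaces and Gaps in the Splitting Type}
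\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subseteq\PP^n_{\CC}$ be a finite set and $Q$ a general linear subspace of codimension $2$. Trok gave a combinatorial upper bound for the number of conditions that $Z$ imposes on forms of degree $d$ vanishing to order $d-1$ along $Q$. He showed that $Z$ admits very unexpected hypersurfaces exactly when this bound is not attained.

We prove inequalities in the opposite direction, with optimal constants in every dimension. They confine the very unexpected degrees of $Z$ to an explicit interval which depends only on the matroid of $Z$. For the sets in Trok's generalization of the theorem of Cook, Harbourne, Migliore and Nagel, an unexpected hypersurface of degree $d$ forces $|Z|\le\binom{n+1}{2}(d-2)+n+1$, and for large $d$ it forces $|Z|\ge (n+1)(d+2)/2$. Both bounds are sharp. The first comes from a bound on the gaps in the splitting type of a hyperplane arrangement.
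\end{abstract}

\maketitle

\section{Introduction}

A count of conditions gives a lower bound for the dimension of a linear system. It is usually harder to say by how much, and in which degrees, the true dimension can exceed the count. We study this question for the systems
\[ [I_Q^{\gg}(Z)]_d:=[I(Z)\cap I(Q)^{d-1}]_d, \]
where $Z\subseteq\PP^n=\PP^n_{\CC}$ is finite and $Q$ is a general linear subspace of codimension $2$. As $\dim[I(Q)^{d-1}]_d=nd+1$, the number of conditions imposed by $Z$ is
\[ C(Z,d):=nd+1-\dim[I_Q^{\gg}(Z)]_d. \]

In the plane, Cook, Harbourne, Migliore and Nagel \cite{CHMN}, building on \cite{FV}, described the degrees in which this system is unexpectedly large. Their answer is in terms of the splitting type of the derivation module $D_0(\mathcal A_Z)$ of the dual arrangement. Trok \cite{Trok} extended it to $\PP^n$ by means of the modified expected number of conditions
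\[ \Exc(Z,e):=\min\Big\{\sum_i(e\dim L_i+1)\ \Big|\ L_i\text{ nonempty linear subspaces covering }Z\Big\}, \]
which is defined for real $e\ge0$. For $Z$ spanning $\PP^n$, put
\[ \gamma_-(Z):=\max\{e\mid \Exc(Z,e)=ne+1\},\qquad \gamma_+(Z):=\max_{\dim L>0}\frac{|Z\cap L|-1}{\dim L}. \]
Then $\Exc(Z,e)=ne+1$ exactly for $e\le\gamma_-$, and $\Exc(Z,e)=|Z|$ exactly for $e\ge\gamma_+$. We call $Z$ \emph{balanced} if $\gamma_+=(|Z|-1)/n$, in which case $\gamma_-=\gamma_+$. Sets invariant under an irreducible reflection group are balanced \cite[Proposition 5.36]{Trok}.

\begin{theorem}[{\cite[4.15, 5.27, 5.28, 5.31]{Trok}}]\label{thm:Trok}
Let $a_1\le\dots\le a_n$ be the splitting type of $D_0(\mathcal A_Z)$, and let $d\ge1$. Then
\[ C(Z,d)=1+\sum_{i=1}^n\min\{d,a_i\}\le\Exc(Z,d). \]
The set $Z$ admits very unexpected hypersurfaces in degree $d$ exactly when the inequality is strict, and this requires $a_1<d<a_n$. A balanced set admits unexpected hypersurfaces, and equivalently very unexpected ones, in exactly the degrees $a_1<d<a_n$.
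\end{theorem}

(We state the inequality in the direction in which it is proved in \cite{Trok}.) The theorem gives $a_1\le\gamma_-$ and $a_n\ge\gamma_+$, but it does not say how far the interval $(a_1,a_n)$ can extend. There is no exact combinatorial formula for the endpoints, since the matroid of $Z$ does not determine the splitting type even in the plane \cite{GTC}. Our main result gives optimal combinatorial bounds for them. Set $\varepsilon_n(\gamma)=0$ if $\gamma\ge(n+1)^2+1$, and $\varepsilon_n(\gamma)=(n-1)/2$ otherwise.

\begin{restatable*}{theorem}{MainThm}\label{thm:main}
Let $Z$ be a finite set spanning $\PP^n_{\CC}$, with splitting type $(a_1,\dots,a_n)$.
\begin{enumerate}[(i)]
\item If $\gamma_-\ge2$, then $a_1\ge1+\frac{2}{n+1}(\gamma_--1)$. Otherwise $a_1=1$.
\item We have $a_n\le1+\frac{2n}{n+1}(\gamma_+-1)+\varepsilon_n(\gamma_+)$.
\end{enumerate}
If $Z$ admits very unexpected hypersurfaces in degree $d$, then $d\ge3$ and
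\[ 2+\frac{2}{n+1}(\gamma_--1)\ \le\ d\ \le\ \frac{2n}{n+1}(\gamma_+-1)+\varepsilon_n(\gamma_+). \]
\end{restatable*}

The Ceva configurations attain (i), and they attain (ii) whenever $\varepsilon_n=0$. The proof also makes the inequality of Theorem \ref{thm:Trok} two-sided, and here too the factor $\frac{2n}{n+1}$ cannot be lowered.

\begin{restatable*}{theorem}{TwoSided}\label{thm:twosided}
Let $Z\subseteq\PP^n_{\CC}$ be any finite set, and let $d,e$ be positive integers with $d\ge1+\frac{2n}{n+1}(e-1)+\varepsilon_n(e)$. Then
\[ \Exc(Z,e)\le C(Z,d)\le\Exc(Z,d). \]
\end{restatable*}

For balanced sets we obtain bounds on the number of points.

\begin{restatable*}{theorem}{CardThm}\label{thm:card}
Let $Z\subseteq\PP^n_{\CC}$ be a balanced set which admits unexpected hypersurfaces in degree $d$. Then
\[ |Z|\le\binom{n+1}{2}(d-2)+n+1. \]
If $n\le3$ or $d>2n(n+1)$, then also $|Z|\ge\frac12(n+1)(d+2)$.
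\end{restatable*}

A plane set with an unexpected curve is always balanced, so for $n=2$ the upper bound is Trok's inequality $|Z|\le3d-3$ \cite[Theorem 7.6]{Trok}. We know of no earlier bound of this kind for $n\ge3$. Further constraints in the plane are in \cite{Dimca}, the dimension formula is extended to fat points and other multiplicities in \cite{Malara}, and \cite{HMN} is a survey.

The lower bound for $a_1$ rests on a result of Grauert--M\"ulich type, in which a condition on the base locus takes the place of semistability.

\begin{restatable*}{theorem}{GapThm}\label{thm:gap}
Let $Z$ span $\PP^n_{\CC}$ and let $d\ge3$. Suppose that no line through two points of $Z$ lies in the base locus of $[I_Q^{\gg}(Z)]_d$. Then, with $a_0=1$,
\[ a_{i+1}-a_i\le d-2\qquad\text{for all }0\le i<n. \]
In particular $|Z|\le\binom{n+1}{2}(d-2)+n+1$.
\end{restatable*}

The last number is also the degree of the extactic determinant, which is used to count the invariant hyperplanes of a polynomial vector field of degree $d-1$ \cite{Pereira,LM}. That argument does not apply here. A derivation along a general line need not extend to a polynomial field of the same degree, and the determinant can vanish identically.

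Section \ref{sec:notation} fixes notation, and Section \ref{sec:line} describes derivations along the generic line. In Section \ref{sec:gap} we prove Theorem \ref{thm:gap} by showing that a large gap produces a foliation by linear spaces. Section \ref{sec:first} deduces the bound for $a_1$. Section \ref{sec:last} bounds $a_n$ by an independent induction, driven by an inequality of de Borbon and Panov. Section \ref{sec:final} completes the proofs, gives the extremal examples and records what remains open.

\section{Notation and Conventions}\label{sec:notation}

We work over $\CC$. Let $V$ and $W$ be dual vector spaces of dimension $n+1$, and let $Z\subseteq\PP^n=\PP(V)$ be finite and nonempty. A point $P$ is represented by a linear form $\alpha_P$ on $W$, with kernel $H_P$. A \emph{flat} of $Z$ is a linear subspace spanned by a nonempty subset of $Z$. Its \emph{nullity} is
\[ \nu(L):=|Z\cap L|-\dim L-1. \]

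We use two kinds of projection. For $P\in Z$, let $Z/P\subseteq\PP^{n-1}$ be the image of $Z\setminus\{P\}$ under projection from $P$. It is dual to the arrangement induced on $H_P$. We put
\[ s(P):=|Z|-1-|Z/P|. \]

For a proper flat $L$ of dimension $l\ge1$, let $Z\con L\subseteq\PP^{n-l}$ be the image of $Z$ under projection from a general hyperplane $\Lambda$ of $L$. It is dual to the arrangement induced on $\Lambda^\perp$. The projection sends $Z\cap L$ to one point $o$ and identifies no other points. For a flat $M$ of $Z\con L$, let $\tilde M$ be the span of the points of $Z$ mapping to $M$. Then
\begin{equation}\label{eq:lift}
\begin{aligned}
\dim\tilde M&=\dim M+l, & \nu(M)&=\nu(\tilde M)-\nu(L) &&\text{if }o\in M,\\
\dim\tilde M&=\dim M, & \nu(M)&=\nu(\tilde M) &&\text{if }o\notin M.
\end{aligned}
\end{equation}
Indeed, in the second case $\tilde M\cap L\subseteq\Lambda$, so $\tilde M\cap L$ is empty because $\Lambda$ is general.

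A \emph{$p$-field} is a homogeneous polynomial map $\xi:W\to\bigwedge^pW$. It is \emph{radial} if $x\wedge\xi(x)=0$ for all $x$. It is \emph{tangent} to $H_P$ if the contraction $\iota_{\alpha_P}\xi$ vanishes on $H_P$.

\section{Derivations Along the Generic Line}\label{sec:line}

Let $x,y$ be independent generic vectors of $W$, let $\KK=\CC(x,y)$, and put $z=x+ty$. The roots $t_P=-\alpha_P(x)/\alpha_P(y)$ of the polynomials $\alpha_P(z)$ are distinct and nonconstant. The restriction of the derivation module of $\mathcal A_Z$ to the generic line is, after dehomogenizing,
\[ D(Z)=\{u\in W\otimes\KK[t]\mid\alpha_P(u(t_P))=0\text{ for all }P\in Z\}. \]
Write $D_j=D_j(Z)$ for the elements of degree at most $j$ in $t$.

We recall the duality of \cite[Section 4]{Trok} in these coordinates. The subspace $Q$ is $\{X\in V\mid X(x)=X(y)=0\}$. To a vector polynomial $u$ of degree at most $d-1$ attach the form
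\[ F_u(X)=X(y)^{d-1}\,X\big(u(-X(x)/X(y))\big). \]
The map $u\mapsto F_u$ is onto $[I(Q)^{d-1}]_d$, and its kernel consists of multiples of $z$. The preimage of $[I_Q^{\gg}(Z)]_d$ is $D_{d-1}$. Thus $C(Z,d)$ is the rank of the functionals $u\mapsto\alpha_P(u(t_P))$ in degree at most $d-1$. In particular it is unchanged when $\PP^n$ is replaced by the span of $Z$.

The module $D(Z)$ has a basis $u_0=z,u_1,\dots,u_n$ of degrees $a_0=1,a_1,\dots,a_n$ whose leading coefficients are linearly independent. Its determinant is a nonzero scalar multiple of $\prod_P(t-t_P)$. Hence
\begin{equation}\label{eq:sum}
\sum_{i=0}^na_i=|Z|,\qquad |Z|-C(Z,j)=\sum_{i=0}^n\max\{0,a_i-j\}\quad(j\ge1).
\end{equation}
If $Z$ spans $\PP^n$, then $D_0(Z)=0$, and so $a_1\ge1$.

The absence of very unexpected quadrics is a case of a theorem of Lov\'asz.

\begin{lemma}\label{lem:quadrics}
For every $Z$ we have $C(Z,2)=\Exc(Z,2)$.
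\end{lemma}

\begin{proof}
Let $A_i$ be finitely many nonzero subspaces of a vector space and let $\Pi$ be a generic hyperplane. By \cite{Lovasz}, $\dim\sum_i(A_i\cap\Pi)$ is the minimum of $\sum_j\big(\dim\sum_{i\in I_j}A_i-1\big)$ over the partitions $\{I_j\}$ of the index set. Apply this to $A_P=\alpha_P\otimes\CC^2\subseteq V\otimes\CC^2$ and the hyperplane defined by $(x,y)$. Then $A_P\cap\Pi$ is spanned by the functional $\alpha_P\otimes(1,t_P)$, and a block spanning a flat $L$ contributes $2\dim L+1$.
\end{proof}

For $v\in W$, let $\partial_v^x$ and $\partial_v^y$ be the derivatives in the direction $v$ with respect to $x$ and $y$. The derivation $\delta_v=\partial_v^y-t\partial_v^x$ kills $z$, so it preserves each ideal $(\alpha_P(z))$. Therefore
\begin{equation}\label{eq:delta}
\delta_vD_j\subseteq D_{j+1}.
\end{equation}
Each $D_j$ is also preserved, for $c\in\CC^*$, by the substitutions
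\begin{equation}\label{eq:subs}
(x,y,t)\mapsto(cx,cy,t),\qquad (x,y,t)\mapsto(x+cy,y,t-c).
\end{equation}
The next lemma is the descent step of the Grauert--M\"ulich theorem \cite[Chapter II.2]{OSS}. We prove it in the form we need.

\begin{lemma}\label{lem:GM}
Suppose that $Z$ spans $\PP^n$ and that $a_{r+1}-a_r\ge2$. Then $u_0(0),\dots,u_r(0)$ is a basis of $G\otimes_{\CC(x)}\KK$ for a subspace $G\subseteq W\otimes\CC(x)$. This subspace has a Pl\"ucker vector $\xi_G$ which is a radial $(r+1)$-field with coprime coefficients, and
\[ u_0\wedge\dots\wedge u_r=f\cdot\xi_G(z)\qquad\text{for some }f\in\KK[t]. \]
If $P\in Z$ and $\xi_G$ is not tangent to $H_P$, then $f(t_P)=0$.
\end{lemma}

\begin{proof}
Because of the gap, $D_{a_r+1}\subseteq\sum_{i\le r}\KK[t]u_i$. Setting $t=0$ in \eqref{eq:delta}, we see that the span of $u_0(0),\dots,u_r(0)$ is stable under every $\partial_v^y$. Applied to a vector of its reduced echelon basis, $\partial^y_v$ gives an element of the span with all pivot entries zero, hence gives zero. So this basis does not depend on $y$, and it defines $G$.

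Take a polynomial Pl\"ucker vector $\xi_G$ with coprime coefficients. It is homogeneous by the first substitution in \eqref{eq:subs}, and radial because $u_0(0)=x$. By the second substitution, $u_0(c),\dots,u_r(c)$ span $G(x+cy)$ for all $c\in\CC$. Hence $u_0\wedge\dots\wedge u_r=f\xi_G(z)$ with $f\in\KK(t)$. The generic line misses the zero locus of $\xi_G$, so $f$ is a polynomial. Finally, contract with $\alpha_P$ and put $t=t_P$. The left side vanishes, and $z(t_P)$ is a generic point of $H_P$. This proves the last claim.
\end{proof}

\section{Gaps in the Splitting Type and the Base Locus}\label{sec:gap}

We first prove two lemmas on rational vector fields. Put $K=\CC(x)$ and $W_K=W\otimes K$. For $u\in W_K$, let $Ju$ be its Jacobian matrix and let $\nabla_u$ be entrywise differentiation along $u$, so that $\nabla_uw=Jw\cdot u$. Fix a proper subspace $G\subseteq W_K$ which contains $x$ and whose coprime Pl\"ucker vector $\xi_G$ is homogeneous.

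\begin{defn}
A field $u\in G$ is \emph{central} if for all $w\in G$
\begin{equation}\label{eq:central}
Ju\cdot w\in G,\qquad Jw\cdot u\in G,\qquad [Ju,Jw]\,W_K\subseteq G.
\end{equation}
We denote the set of central fields by $B$.
\end{defn}

The set $B$ plays the part of the stabilizer in linear versions of Kneser's addition theorem \cite{HLX}. Since $J(fw)=fJw+w\otimes df$, the conditions \eqref{eq:central} on a pair $u,w\in G$ persist when either field is multiplied by an element of $K$. So $B$ is a $K$-subspace, and it is enough to test \eqref{eq:central} for $w$ in a basis of $G$. Testing on a homogeneous basis shows that $x\in B$.

\begin{lemma}\label{lem:closed}
If $u,v\in B$, then $\nabla_uv\in B$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the right ideal of matrices with image in $G$, and let
\[ \mathcal C=\{\phi\in\operatorname{End}(W_K)\mid\phi G\subseteq G\text{ and }[\phi,Jw]\in\mathcal N\text{ for all }w\in G\}. \]
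We have $\mathcal C\mathcal N\subseteq\mathcal N$, so the identity $[\phi\psi,Jw]=\phi[\psi,Jw]+[\phi,Jw]\psi$ shows that $\mathcal C$ is an algebra. It contains $Ju$ and $Jv$. We will use the formula
\begin{equation}\label{eq:chain}
J(\nabla_uw)=\nabla_u(Jw)+Jw\,Ju.
\end{equation}

We claim that $\nabla_u\phi\in\mathcal C$ for every $\phi\in\mathcal C$. The operator $\nabla_u$ preserves $G$, and hence $\mathcal N$. For $w\in G$ we get $(\nabla_u\phi)w=\nabla_u(\phi w)-\phi\nabla_uw\in G$. By \eqref{eq:chain},
\[ [\nabla_u\phi,Jw]=\nabla_u[\phi,Jw]-[\phi,J(\nabla_uw)]+[\phi,Jw\,Ju]. \]
The first two terms lie in $\mathcal N$. Modulo $\mathcal N$ we have $\phi\,Jw\,Ju\equiv\phi\,Ju\,Jw$. We also have $Jw\,Ju\,\phi\equiv Ju\,\phi\,Jw$, because $Ju\,\phi\in\mathcal C$. So the third term is congruent to $[\phi,Ju]Jw$, which lies in $\mathcal N$ since $u\in G$. This proves the claim.

Now \eqref{eq:chain} gives $J(\nabla_uv)\in\mathcal C$, which is the first and third condition of \eqref{eq:central} for $\nabla_uv\in G$. The second holds because $Jw\cdot\nabla_uv=Jv\,(Jw\cdot u)-[Jv,Jw]u$.
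\end{proof}

\begin{lemma}\label{lem:eigen}
If $\theta\in B$ and $\xi_G$ is tangent to $H_P$, then $k=\alpha_P(\theta)/\alpha_P(x)$ is an eigenvalue of $J\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:closed}, $B$ is an involutive distribution near a general point $x$. Every $\nabla_u$ with $u\in B$ preserves $B$ and $G$, so both are constant along the leaf through $x$. This leaf is therefore an open subset of $x+B(x)=B(x)$, and $\xi_G$ maps the whole vector space $B(x)$ into the line $\CC\,\xi_G(x)$.

The field $v=kx-\theta$ lies in $B$, so $\xi_G(v(x))$ is a multiple of $\xi_G(x)$. It is killed by $\iota_{\alpha_P}$, since $v(x)\in H_P$. But $\iota_{\alpha_P}\xi_G(x)\ne0$, since $x\in G(x)$ and $\alpha_P(x)\neq0$. Hence $v$ maps $W$ into the zero locus of $\xi_G$, which has codimension at least $2$. So the matrix $Jv=kI-J\theta+x\otimes dk$ has corank at least $2$, and $kI-J\theta$ is singular.
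\end{proof}

We return to the generic line. The \emph{cofactors} of $u\in D(Z)$ are the polynomials $k_P(u)=\alpha_P(u)/\alpha_P(z)$. As $t$ varies, $X=\alpha_{P'}(z)\alpha_P-\alpha_P(z)\alpha_{P'}$ parametrizes the line through $P$ and $P'$. It satisfies
\[ X(z)=0,\qquad X(u)=\alpha_P(z)\alpha_{P'}(z)\big(k_P(u)-k_{P'}(u)\big). \]
So $F_u$ vanishes on this line if and only if $k_P(u)=k_{P'}(u)$.

\GapThm

\begin{proof}
The last statement follows from the first by \eqref{eq:sum}. We argue by induction on $|Z|$. The hypothesis passes to subsets of $Z$. It is independent of the ambient space, because a line is in the base locus exactly when adding its points does not raise $C(Z,d)$. Suppose that $a_{r+1}-a_r\ge d-1\ge2$, and take $G$ and $f$ from Lemma \ref{lem:GM}.

\emph{Step 1: $\xi_G$ is tangent to $H_P$ for every $P\in Z$.} Otherwise $f(t_P)=0$, so a nontrivial $\KK$-linear combination $u$ of $u_0,\dots,u_r$ vanishes at $t_P$. Then $u/(t-t_P)$ has degree less than $a_r$ and lies in $D(Z\setminus\{P\})$. It is not in $D(Z)$, as the $u_i$ are a basis. Hence $C(Z\setminus\{P\},j)=C(Z,j)-1$ for all $j\ge a_r$. By \eqref{eq:sum}, the splitting type of $Z\setminus\{P\}$ in its span has the same entries greater than $a_r$ as that of $Z$. Since $a_0=1\le a_r$, it too has a gap of at least $d-1$. This contradicts the inductive hypothesis.

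\emph{Step 2: there is a central field with distinct cofactors.} Put $a=\min\{d-1,a_r\}$. As $d-1<a_{r+1}$, the $\KK[t]$-module generated by $D_a$ contains $D_{d-1}$. So by hypothesis a general $\theta\in D_a$ has pairwise distinct cofactors. After the second substitution in \eqref{eq:subs}, with $c$ general, they are still distinct at $t=0$.

Let $J$ denote the Jacobian with respect to $x$. Differentiating $\alpha_P(u)=k_P(u)\alpha_P(z)$ gives
\[ \alpha_P\circ Ju\equiv k_P(u)\,\alpha_P\pmod{\alpha_P(z)}\qquad\text{for }u\in D(Z). \]
Let $w$ be one of $u_0,\dots,u_r$. It follows that $J\theta\cdot w$, $Jw\cdot\theta$ and the columns of $[J\theta,Jw]$ all lie in $D(Z)$. We show that their coordinates along $u_i$ vanish for $i>r$.

Let $\lambda$ be the corresponding row of the inverse of the matrix $(u_0,\dots,u_n)$. The leading coefficients of the $u_j$ are independent, so the entries of $\lambda$ are rational functions of degree at most $-a_{r+1}$ in $t$. For $u\in D_{a_r}$ and $v\in W$, \eqref{eq:delta} gives $\lambda(\delta_vu)=0$, that is, $t\lambda(Ju\cdot v)=\lambda(\partial_v^yu)$. Hence
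\[ \deg(\lambda\circ Ju)\le\deg u-a_{r+1}-1. \]
Apply this to $u=\theta$ and to $u=w$. We find that $\lambda(J\theta\cdot w)$, $\lambda(Jw\cdot\theta)$ and $\lambda\circ[J\theta,Jw]$ have degree at most $a+a_r-a_{r+1}-1<0$. They are polynomials in $t$, so they vanish. Now put $t=0$ and specialize $y$ to a general vector of $W$. Then $u_0,\dots,u_r$ become a basis of $G$, and $\theta$ becomes a central field for which the functions $\alpha_P(\theta)/\alpha_P(x)$ are pairwise distinct.

By Step 1 and Lemma \ref{lem:eigen}, these $|Z|$ functions are eigenvalues of one matrix of size $n+1$. But $|Z|=\sum_{i=0}^na_i\ge n+3$, a contradiction.
\end{proof}

Trok observed that base loci of these systems are unions of linear spaces \cite[Proposition 5.18]{Trok}. We can now count these spaces, with no hypothesis on $Z$.

\begin{cor}\label{cor:baselocus}
Let $d\ge3$. The complex points at which $[I_Q^{\gg}(Z)]_d$ vanishes, for the generic $Q$, form a disjoint union of at most $\binom{n+1}{2}(d-2)+n+1$ linear subspaces.
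\end{cor}

\begin{proof}
Each such point $P$ has a cofactor map $k_P$ on $D_{d-1}(Z)$, and the points with a given cofactor map form a linear subspace. Any finite set of points taken from distinct subspaces satisfies the hypothesis of Theorem \ref{thm:gap} in its span.
\end{proof}

\section{The First Unexpected Degree}\label{sec:first}

We remove the hypothesis on the base locus by projecting its lines away.

\begin{prop}\label{prop:first}
Let $Z$ span $\PP^n$ and let $d\ge3$. If $[I_Q^{\gg}(Z)]_d\ne0$, then
\[ \gamma_-(Z)\le1+\tfrac12(n+1)(d-2). \]
\end{prop}

\begin{proof}
We use induction on $n$. If Theorem \ref{thm:gap} applies, we are done, since $\gamma_-\le(|Z|-1)/n$. Otherwise the base locus contains the line $L$ through two points $P_1,P_2\in Z$, and then $n\ge2$. It suffices to show that $\bar Z=Z\con L\subseteq\PP^{n-1}$ satisfies the hypothesis and has $\gamma_-(\bar Z)\ge\gamma_-(Z)$.

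Take an element of $D_{d-1}(Z)$ which is not a multiple of $z$. Its cofactors at $P_1$ and $P_2$ are equal, say to $k$. Subtracting $kz$, we get a nonzero $u$ with values in $L^\perp$, of degree at most $d-1$, such that $\alpha_P(u(t_P))=0$ for all $P\in Z$. The existence of such a $u$ is a closed condition on the pairs $(x,y)$ with all $\alpha_P(y)\ne0$. So it holds for generic $x,y\in\Lambda^\perp$, where $\Lambda\in L$ is the center of projection. The resulting element of $D_{d-1}(\bar Z)$ is not a multiple of $z$, since $z\notin L^\perp$. Thus the system of $\bar Z$ in degree $d$ is nonzero.

Next take a cover of $\bar Z$ by flats which computes $\Exc(\bar Z,e)$. Replacing two intersecting flats by their span does not raise the cost, so we may assume that exactly one of them contains $o$. Lifting the cover by \eqref{eq:lift} gives $\Exc(Z,e)\le\Exc(\bar Z,e)+e$. For $e=\gamma_-(Z)$ this shows that $\Exc(\bar Z,e)=(n-1)e+1$, as required.
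\end{proof}

\section{The Last Unexpected Degree}\label{sec:last}

To bound $a_n$ we replace the splitting type by invariants which behave well under both kinds of projection.

\begin{defn}
For $0\le c\le n$, put $T_c(Z)=|Z|-c-m$, where $m$ is the least degree of a nonzero radial $(n+1-c)$-field tangent to $H_P$ for all $P\in Z$.
\end{defn}

Clearly $T_c(Z)\le0$ if $c=0$ or $|Z|=1$. If $Z$ spans, choose $n+1$ of the $\alpha_P$ as coordinates. Each coefficient of a tangent $p$-field is then divisible by $p$ of them, and so
\begin{equation}\label{eq:trivial}
T_c(Z)\le\nu(\PP^n).
\end{equation}

\begin{lemma}\label{lem:top}
If $Z$ spans $\PP^n$, then $c(a_n-1)-\binom c2\le T_c(Z)$ for some $1\le c\le n$. If $a_n-a_{n-1}\ge2$, we may take $c=1$.
\end{lemma}

\begin{proof}
Let $r$ be the largest index with $a_{r+1}-a_r\ge2$, or $r=0$ if there is none. Put $c=n-r$. There is a nonzero radial $(r+1)$-field of degree at most $a_0+\dots+a_r$ which is tangent to all $H_P$. For $r=0$ take $x$. For $r>0$ use Lemma \ref{lem:GM}, and multiply $\xi_G$ by those $\alpha_P$ for which $f(t_P)=0$. Hence $T_c(Z)\ge\sum_{i>r}(a_i-1)$. Since $a_{n-j}\ge a_n-j$ for $0\le j<c$, the claim follows.
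\end{proof}

\begin{lemma}\label{lem:recursion}
\begin{enumerate}[(a)]
\item If $c\ge1$, $|Z|\ge2$ and $P\in Z$, then
\[ T_c(Z)\le\max\{T_c(Z\setminus\{P\}),\ s(P)+T_{c-1}(Z/P)\}. \]
\item Let $L$ be a proper flat of dimension $l\ge1$, and regard $Z\cap L$ as a subset of $L$. Then
\[ T_c(Z)\le T_{c_1}(Z\cap L)+T_{c_2}(Z\con L) \]
for some $0\le c_1\le l$ and $0\le c_2\le n-l$ with $c_1+c_2=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a field of degree $m$ which computes $T_c(Z)$.

(a) If $\xi$ vanishes on $H_P$, use $\xi/\alpha_P$ for $Z\setminus\{P\}$. Otherwise $\xi|_{H_P}$ is nonzero and takes values in $\bigwedge^{n+1-c}H_P$, and we use it for $Z/P$.

(b) Write $W=W_1\oplus W_2$ with $W_2=L^\perp$, and $x=x_1+x_2$. Let $\bar\xi$ be the nonzero component of $\xi$ in $\bigwedge^{p_1}W_1\otimes\bigwedge^{p_2}W_2$ with $p_1$ maximal. Comparing components gives three facts. First, $x_1\wedge\bar\xi=0$, and so $p_1\ge1$. Second, $\alpha_P$ divides $\iota_{\alpha_P}\bar\xi$ for $P\in Z\cap L$. Third, for $P\in Z\setminus L$ it divides the contraction of $\bar\xi$ with $\alpha_P|_{W_2}$.

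Let $m_1$ be the least degree in $x_1$ of a term of $\bar\xi$. Expand $\bar\xi$ in monomials in $x_2$ and in a basis of $\bigwedge^{p_2}W_2$. By the first two facts, the coefficients are radial $p_1$-fields on $W_1$ tangent to the hyperplanes dual to $Z\cap L$. One of them is nonzero of degree $m_1$. With $c_1=l+1-p_1$ we get
\[ T_{c_1}(Z\cap L)\ge|Z\cap L|-c_1-m_1. \]

We have $\Lambda^\perp=\CC w\oplus W_2$ for a general $w\in W_1$. The map $(q,x_2)\mapsto q^{-m_1}\bar\xi(qw+x_2)$ is a nonzero polynomial of degree $m-m_1$. Applying a suitable functional on $\bigwedge^{p_1}W_1$ gives a nonzero field $\zeta$ on $\Lambda^\perp$ with values in $\bigwedge^{p_2}W_2$. It is tangent to $W_2$, and by the third fact to the other hyperplanes dual to $Z\con L$. The same then holds for the nonzero radial field $(qw+x_2)\wedge\zeta$. With $c_2=n-l-p_2$ we get
\[ T_{c_2}(Z\con L)\ge(|Z\setminus L|+1)-c_2-(m-m_1+1). \]
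Adding the two inequalities proves (b).
\end{proof}

To use (a) we need a point with $s(P)$ small. For $g=|Z|/(n+1)$ the next lemma is due to de Borbon and Panov \cite{dBP1,dBP2}, and in the plane it goes back to Langer \cite{Langer}. The argument is a known one, which combines the isotropic position of Barthe and Forster \cite{Barthe,Forster} with a trace inequality on each line; compare \cite{DGOS,dBP2}.

\begin{lemma}\label{lem:welch}
If $|Z\cap L|\le g(\dim L+1)$ for all flats $L$, then $s(P)\le2(g-1)$ for some $P\in Z$.
\end{lemma}

\begin{proof}
Fix $g'>g$ and regard the $\alpha_P$ as column vectors. On positive definite Hermitian matrices consider
\[ E(A)=\sum_{P\in Z}\log(\alpha_P^*A\alpha_P)-g'\log\det A+\tr A. \]
Take a minimizing sequence with eigenvalues $\mu_1\le\dots\le\mu_{n+1}$ and convergent orthonormal eigenbases. Let $n_i$ count the points whose last nonzero coordinate in the limit basis is the $i$-th. For such a point, $\alpha_P^*A\alpha_P$ is eventually at least a fixed positive multiple of $\mu_i$. Since $n_1+\dots+n_i\le gi$, summation by parts gives
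\[ \sum_i n_i\log\mu_i\ge\sum_i n_i\min\{0,\log\mu_i\}\ge g\sum_i\min\{0,\log\mu_i\}. \]
Thus, up to a constant, $E$ is at least $\sum_i\big(g\min\{0,\log\mu_i\}-g'\log\mu_i+\mu_i\big)$ along the sequence. So the $\mu_i$ stay away from $0$ and $\infty$, and $E$ attains its minimum at some $A$.

Let $v_P$ be the unit vector in the direction of $A^{1/2}\alpha_P$. The vanishing of the gradient of $E$ says that $\sum_Pv_Pv_P^*=g'I-A$. Hence
\[ \sum_{P\ne P'}|\langle v_P,v_{P'}\rangle|^2\le(g'-1)|Z|. \]
For a line containing $m\ge2$ points of $Z$, the sum of the corresponding $v_Pv_P^*$ has rank $2$ and trace $m$. Its square therefore has trace at least $m^2/2$. So the ordered pairs on this line contribute at least $m(m-2)/2$ to the left side. The sum of $m(m-2)$ over all these lines is $\sum_Ps(P)$. Hence the average of $s(P)$ is at most $2(g'-1)$, and we let $g'\to g$.
\end{proof}

\begin{lemma}\label{lem:step}
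Let $Z$ span $\PP^n$, with $n\ge1$, and let $0\le\frac{n-1}{n}h\le\sigma\le h$. Suppose that $\nu(\PP^n)\le(n+1)h$ and that $\nu(L)\le\sigma\dim L$ for all proper flats. Then there are $P\in Z$ and $h'\ge0$ such that $\nu(M)\le h'(\dim M+1)$ for all flats $M$ of $Z/P$, and
\[ s(P)+2(c-1)h'\le2h+2(c-1)\sigma\qquad\text{whenever }0\le2(c-1)\le n. \]
\end{lemma}

\begin{proof}
Lemma \ref{lem:welch} with $g=h+1$ gives $P$ with $\delta:=2h-s(P)\ge0$. Put $h'=\sigma+\delta/n$, so that the displayed inequality holds. A proper flat $M$ of $Z/P$ is the image of a proper flat $L\ni P$, and $\nu(M)\le\nu(L)\le\sigma(\dim M+1)$. The whole space has nullity $\nu(\PP^n)-s(P)\le(n-1)h+\delta\le nh'$.
\end{proof}

We now run the induction twice. The first pass gives the correct leading term.

\begin{prop}\label{prop:crude}
If $\nu(L)\le h(\dim L+1)$ for all flats $L$, then $T_c(Z)\le2ch$.
\end{prop}

\begin{proof}
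We use induction on $|Z|$, and may assume $|Z|\ge2$. If $Z$ does not span, Lemma \ref{lem:recursion}(b) lets us replace $\PP^n$ by the span $L$, since $Z\con L$ is a single point. So assume that $Z$ spans and that $c\ge1$. By \eqref{eq:trivial} we may also assume $2(c-1)\le n$.

Suppose that some proper flat has $\nu(L)>h\dim L$. Then $Z\cap L$ and, by \eqref{eq:lift}, $Z\con L$ satisfy the hypothesis, and Lemma \ref{lem:recursion}(b) applies. Otherwise take $P$ from Lemma \ref{lem:step} with $\sigma=h$. By induction both terms in Lemma \ref{lem:recursion}(a) are at most $2ch$.
\end{proof}

The second pass gains enough to absorb the term $\binom c2$ in Lemma \ref{lem:top}. For $0\le c\le n$ put
\[ \Phi(n,c)=\frac{2cn}{n+1}-\frac{1}{(n+1)^2}\binom c2. \]
This function is nondecreasing in both variables, and $\Phi(n,c)\ge c$.

\begin{prop}\label{prop:fine}
Let $\tau\ge0$. If $\nu(L)\le\tau\dim L$ for all flats $L$, then $T_c(Z)\le\tau\,\Phi(n,c)$.
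\end{prop}

\begin{proof}
As before, we use induction on $|Z|$ and assume that $Z$ spans and $c\ge1$. If $2(c-1)>n$, then $\Phi(n,c)\ge n$ and \eqref{eq:trivial} suffices. So let $2(c-1)\le n$, and put
\[ R=n+1,\qquad \eta_0=\frac1R+\frac{c-1}{2R^2},\qquad h=\frac{n\tau}{R},\qquad\sigma=\tau(1-\eta_0). \]

Suppose first that $\nu(L)\le\sigma\dim L$ for all proper flats. As $1/R\le\eta_0\le2/R$, Lemma \ref{lem:step} applies. Together with Proposition \ref{prop:crude}, it gives a point $P$ with
\[ s(P)+T_{c-1}(Z/P)\le2h+2(c-1)\sigma=2ch-\frac{\tau(c-1)^2}{R^2}\le\tau\,\Phi(n,c). \]
We conclude by Lemma \ref{lem:recursion}(a) and induction.

Otherwise choose a proper flat $L$, of dimension $l\ge1$, which maximizes $\nu(L)/l$. Write the maximum as $\tau(1-\eta)$, where $0\le\eta\le\eta_0$. Then $Z\cap L$ satisfies the hypothesis with the constant $\tau(1-\eta)$. By \eqref{eq:lift} and the choice of $L$, the proper flats of $Z\con L$ have $\nu(M)\le\tau\dim M$, and the whole space has nullity at most $\tau(n-l+\eta l)$. So $Z\con L$ satisfies the hypothesis with the constant $\tau\big(1+\frac{\eta l}{n-l}\big)$.

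Put $q=n-l+1$ and take $c_1,c_2$ from Lemma \ref{lem:recursion}(b). We have $\Phi(l,c_1)\ge c_1$ and $\Phi(n-l,c_2)\le2c_2(n-l)/q$. So by induction it is enough to prove that
\begin{equation}\label{eq:Delta}
\Delta+\eta\Big(c_1-\frac{2c_2l}{q}\Big)\ge0,\qquad\text{where }\Delta=\Phi(n,c)-\Phi(l,c_1)-\Phi(n-l,c_2).
\end{equation}
Expand $\Delta$ using $\binom c2=\binom{c_1}2+\binom{c_2}2+c_1c_2$ and
\[ \frac1{l+1}-\frac1R\ge\frac{c_2}{R^2},\qquad \frac1q-\frac1R=\frac{l}{qR},\qquad\frac1{q^2}-\frac1{R^2}\ge\frac{2l}{qR^2}. \]
This gives
\[ \Delta\ge\frac{2c_1c_2}{R^2}+\frac{2c_2l}{qR}+\binom{c_2}{2}\frac{2l}{qR^2}-\frac{c_1c_2}{R^2}\ge\frac{2c_2l}{q}\Big(\frac1R+\frac{c_2-1}{2R^2}\Big)\ge0. \]
So \eqref{eq:Delta} holds at $\eta=0$. At $\eta=\eta_0$ its left side is at least $c_1\big(\eta_0-\frac{c_2l}{qR^2}\big)$, which is nonnegative because $c_2<q$ and $l<R$. By linearity it holds on the whole interval.
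\end{proof}

\begin{cor}\label{cor:last}
Let $Z$ span $\PP^n$ and let $\gamma\ge\gamma_+(Z)$. Then
\[ a_n\le1+\frac{2n}{n+1}(\gamma-1)+\varepsilon_n(\gamma). \]
The last term may be omitted if $a_n-a_{n-1}\ge2$.
\end{cor}

\begin{proof}
Proposition \ref{prop:fine} applies with $\tau=\gamma-1$. For $c$ as in Lemma \ref{lem:top} it gives
\[ a_n-1\le\frac{2n}{n+1}\,\tau+\frac{c-1}{2}\Big(1-\frac{\tau}{(n+1)^2}\Big).\qedhere \]
\end{proof}

\section{Combinatorial Bounds and Extremal Examples}\label{sec:final}

\MainThm

\begin{proof}
By Lemma \ref{lem:quadrics}, $a_1\ge2$ if and only if $\gamma_-\ge2$. In that case (i) is Proposition \ref{prop:first} with $d=a_1+1$. Part (ii) is Corollary \ref{cor:last}. A very unexpected degree satisfies $1\le a_1<d<a_n$, and $d\ne2$ by Lemma \ref{lem:quadrics}. So the last claim follows from Proposition \ref{prop:first} and (ii).
\end{proof}

\TwoSided

\begin{proof}
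By a theorem of Edmonds, as applied in \cite[Claim 5.25]{Trok}, there is a subset $Z'\subseteq Z$ of size $\Exc(Z,e)$ with $|Z'\cap L|\le e\dim L+1$ for all $L$. We may assume $|Z'|\ge2$. Apply Corollary \ref{cor:last} to $Z'$ in its span, with $\gamma=e$. The bound there increases with $n$, so all entries of the splitting type of $Z'$ are at most $d$. Hence $C(Z,d)\ge C(Z',d)=|Z'|$. The upper bound is Theorem \ref{thm:Trok}.
\end{proof}

In $\PP^3$ the bounds on the two ends control the whole splitting type, and so they control the dimension in every degree.

\begin{cor}\label{cor:P3}
Let $Z\subseteq\PP^3$ be balanced with $|Z|\ge7$, and put $\beta=(|Z|-4)/6$. Then $a_1\ge1+\beta$ and $a_3\le1+3\beta$, and for every $d\ge1$
\[ \dim[I_Q^{\gg}(Z)]_d\le\sum_{i=1}^3\max\{0,d-1-i\beta\}. \]
\end{cor}

\begin{proof}
Here $\gamma_\pm=1+2\beta\ge2$. The integers $b_i=a_i-1$ have sum $6\beta$, and $b_1\ge\beta>0$ by Theorem \ref{thm:main}. If $b_3\ge b_2+2$, then $b_3\le3\beta$ by Corollary \ref{cor:last}. If not, then $b_3\le b_1+b_2$, and again $b_3\le3\beta$. So $b_1+\dots+b_k\ge\binom{k+1}{2}\beta$ for $0\le k\le3$. The dimension equals $\max_k\{k(d-1)-b_1-\dots-b_k\}$, and the bound follows.
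\end{proof}

\CardThm

\begin{proof}
The degree $d$ is very unexpected by Theorem \ref{thm:Trok}, and $|Z|=n\gamma_\pm+1$. So the upper bound follows from Theorem \ref{thm:main}. The lower bound is equivalent to $d\le\frac{2n}{n+1}(\gamma_+-1)$.

Suppose that it fails and that $d>2n(n+1)$. Then $\gamma=\max\{\gamma_+,(n+1)^2+1\}$ satisfies $\frac{2n}{n+1}(\gamma-1)<d$. Corollary \ref{cor:last} gives $a_n<d+1$, contrary to $d<a_n$.

For $n=2$ we have $a_2-a_1\ge2$, so Corollary \ref{cor:last} applies without its last term. For $n=3$ we have $a_3>2$, so $\gamma_+>2$ by Lemma \ref{lem:quadrics}, and Corollary \ref{cor:P3} applies.
\end{proof}

\begin{example}[Ceva configurations]
For $m\ge1$, let $Z_m\subseteq\PP^n$ be dual to the arrangement
\[ x_0\cdots x_n\prod_{i<j}(x_i^m-x_j^m)=0. \]
It has $\binom{n+1}{2}m+n+1$ points, and $a_i=1+im$ \cite{OT}. The derivation $\sum_i x_i^{m+1}\partial/\partial x_i$ has pairwise distinct cofactors. So Theorem \ref{thm:gap} and Corollary \ref{cor:baselocus} hold with equality for $d=m+2$. Theorem \ref{thm:gap} also bounds the number of points on a flat of dimension $l$ by $\binom{l+1}{2}m+l+1$. Hence $Z_m$ is balanced, with $\gamma_\pm=1+(n+1)m/2$, and
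\[ a_1=1+\tfrac{2}{n+1}(\gamma_--1),\qquad a_n=1+\tfrac{2n}{n+1}(\gamma_+-1). \]
This shows that Theorem \ref{thm:main} and Corollary \ref{cor:P3} are sharp. Taking $m$ large and even and $e=\gamma_+$, we have $C(Z_m,nm)<|Z_m|=\Exc(Z_m,e)$. So the bound on $d$ in Theorem \ref{thm:twosided} cannot be lowered by one.

The unexpected degrees of $Z_m$ are $m+2\le d\le nm$. Hence the upper bound of Theorem \ref{thm:card} is attained for all $n\ge2$ and $d\ge3$ other than $(n,d)=(2,3)$. The lower bound is attained for every $d\ge3$ divisible by $n$.
\end{example}

\begin{remark}
The bounds fail in positive characteristic. The set of $\mathbb F_q$-points of $\PP^n$ is balanced and has splitting type $(q,q^2,\dots,q^n)$ \cite[Example 5.40]{Trok}. For $n\ge2$ and large $q$ it violates both (i) and (ii) of Theorem \ref{thm:main}. Over $\CC$, some correction in (ii) is needed when $\gamma_+$ is very small, since $n+2$ general points have $\gamma_+=1+1/n$ and $a_n=2$.
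\end{remark}

\begin{remark}
Two questions are left open. We do not know whether $\varepsilon_n(\gamma)$ can be taken to be $0$ for all $\gamma\ge2$. We also do not know whether Corollary \ref{cor:P3} extends to $n\ge4$, that is, whether $Z_m$ maximizes $\dim[I_Q^{\gg}(Z)]_d$ in every degree among the balanced sets of its size.
\end{remark}

\end{document}
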